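\documentclass[10pt,reqno]{amsart}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[shortlabels]{enumitem}
\usepackage{amssymb,mathtools}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\meq}{\mu_{\mathrm{eq}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\hg}{{}_2F_1}
\newcommand{\pin}{\varphi_{\mathrm{in}}}
\newcommand{\pout}{\varphi_{\mathrm{out}}}
\title[Balls, shells and cascades of spheres]{Balls, shells and cascades of spheres\\for a Riesz equilibrium problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We classify the equilibrium measures in $\R^d$ for the Riesz $s$-kernel with an external field proportional to $|x|^\alpha$, for all $d\geq1$, $-2<s<d$ and $\alpha>\max(0,-s)$. Suppose that $\alpha$ is below the known threshold for condensation on a sphere. If $s>d-4$, the support is a ball or a shell, which proves a conjecture of Chafaï, Saff and Womersley for $s=d-3$. If $s<d-4$, the support always consists of infinitely many concentric spheres, which accumulate on a central ball or at the origin. Both possibilities occur, so dimension reduction is not confined to the case of a single sphere. The proofs rely on the Frostman conditions, convexity in the logarithm of the radius, Rolle's theorem and energy estimates.
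\end{abstract}
\maketitle

\section{Introduction and main results}

This paper determines the shape of the equilibrium measure for a Riesz $s$-kernel in $\R^d$ confined by a power $|x|^\alpha$, over the whole range of parameters. Chafaï, Saff and Womersley \cite{CSW23} solved the case $s=d-4$. There the measure is uniform on a sphere if $\alpha\geq2$, and is a mixture of a density on a ball and of a layer on its boundary if $\alpha<2$. With Matzke and Vu \cite{CMSVW}, they later found all the parameters for which the support is a single sphere. For $s<d-2$, the remaining parameters were understood only in special cases, recalled in Section~\ref{se:rem}.

Theorem \ref{th:main} below covers all of them. It shows that $s=d-4$ separates two very different regimes. Above this value the radii in the support fill an interval. Below it they form either one point or a set with infinitely many components.

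\subsection{Riesz $s$-energy with a power external field}

Let $d\geq1$, $-2<s<d$, $\gamma>0$ and $\alpha>\max(0,-s)$. With the normalization of \cite{CMSVW}, set
\[
K_s(x):=\frac{1}{s|x|^s}\quad(s\neq0),\qquad K_0(x):=-\log|x|,\qquad V(x):=\frac\gamma\alpha|x|^\alpha .
\]
The energy $\iint(K_s(x-y)+V(x)+V(y))\mu(\dd x)\mu(\dd y)$ has a unique minimizer $\meq$ among probability measures. It is radial and compactly supported, and a change of $\gamma$ only dilates it. Writing $U^\mu:=K_s*\mu$, it is characterized by the Frostman conditions: for some constant $c$,
\begin{equation}\label{eq:frost}
\varphi:=U^{\meq}+V-c\quad\text{satisfies}\quad
\varphi\geq0\text{ q.e. on }\R^d,\qquad\varphi\leq0\text{ on }\mathrm{supp}(\meq).
\end{equation}
See \cite{BHS,Landkof} and \cite[Sec.~1.1]{CMSVW}. We denote by $\sigma_R$ the uniform probability measure on $\{|x|=R\}$, and we use throughout
\[
n:=\frac d2,\qquad p:=\frac{d-s}2,\qquad a:=\frac\alpha2,\qquad b:=\frac s2 .
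\]
Thus $n=b+p$, $b>-1$ and $a+b>0$. For $s<d-1$ let $c_{s,d}:=\frac{\Gamma(n)\Gamma(2p-1)}{\Gamma(p)\Gamma(n+p-1)}$, and define
\begin{equation}\label{eq:thr}
\alpha_{s,d}:=
\begin{cases}
+\infty&\text{if }s\geq d-3,\\
2+\dfrac{(s+2)(s+4-d)}{2(d-s-3)}&\text{if }d-4\leq s<d-3,\\[2ex]
\dfrac{s\,c_{s,d}}{2(1-c_{s,d})}&\text{if }s<d-4\text{ (by continuity at $s=0$)}.
\end{cases}
\end{equation}
By \cite[Th.~1.2 and the comments after it]{CMSVW}, when $s<d-3$ the measure $\meq$ is uniform on a sphere if and only if $\alpha\geq\alpha_{s,d}$. Its radius is then $(c_{s,d}/2\gamma)^{1/(\alpha+s)}$. Since \cite{CSW23} settles $s=d-4$, it remains to treat $s\neq d-4$ and $\alpha<\alpha_{s,d}$.

\subsection{The equilibrium measure below the threshold}

\begin{theorem}[Main result]\label{th:main}
Let $d\geq1$, $-2<s<d$ and $\max(0,-s)<\alpha<\alpha_{s,d}$.
\begin{enumerate}[(i)]
\item \emph{(Ball.)} If $s\geq d-2$, or if $d-4<s<d-2$ and $\alpha\leq2$, then $\meq=\rho(|x|^2)\ind_{|x|<R}\,\dd x$, where $\rho$ is the positive function
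\begin{equation}\label{eq:rho}
\rho(v):=A\Bigl(R^{\alpha-2}(R^2-v)^{1-p}+(1-a)\int_v^{R^2}(w-v)^{1-p}w^{a-2}\dd w\Bigr),
\end{equation}
with
\[
R^{\alpha+s}=\frac{\Gamma(p)\Gamma(a+b+1)}{\gamma\,\Gamma(n+a)}\quad\text{and}\quad
A=\frac{\gamma\,\Gamma(b+1)\Gamma(n+a)}{\pi^n\Gamma(p)\Gamma(2-p)\Gamma(a+b)}.
\]
\item \emph{(Shell.)} If $d-4<s<d-2$ and $\alpha>2$, then $\mathrm{supp}(\meq)=\{R_-\leq|x|\leq R_+\}$ for some $0<R_-<R_+$. The measure $\meq$ is absolutely continuous, with a density that is smooth in the open shell.
\item \emph{(Cascade.)} If $s<d-4$, then there are an infinite sequence $R_1>R_2>\cdots$ with limit $R_\infty\geq0$, weights $\beta_j>0$, and a positive smooth function $\rho$ on $(0,R_\infty^2)$, such that
\[
\meq=\rho(|x|^2)\ind_{|x|<R_\infty}\dd x+\sum_{j=1}^\infty\beta_j\sigma_{R_j}.
\]
\end{enumerate}
\end{theorem}

The proof is in Section \ref{se:main}. Some comments are in order.
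\begin{enumerate}[(a)]
\item For $s=d-3$, the support is a ball when $\alpha\leq2$ and a shell when $\alpha>2$. Full dimensionality was conjectured in \cite[Sec.~2.1.3]{CSW23}, where this dichotomy was suggested on numerical grounds.
\item For $s<d-4$, the support is never a union of $N$ spheres with $2\leq N<\infty$, nor a ball together with finitely many spheres. As $\alpha$ goes below $\alpha_{s,d}$, infinitely many spheres appear at once.
\item Item (iii) applies to the logarithmic kernel in every dimension $d\geq5$.
\end{enumerate}

\subsection{The core of the cascade}

We call the ball $\{|x|<R_\infty\}$ the \emph{core}. The measure $\meq$ is singular exactly when the core is empty.

\begin{theorem}[Both types of cascade occur]\label{th:core}
Let $-2<s<d-4$ and $\max(0,-s)<\alpha<\alpha_{s,d}$.
\begin{enumerate}[(i)]
\item If $\alpha\leq1-s/2$, or if $\alpha\leq\min(1,2-s/2)$, then $R_\infty>0$.
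\item If $\alpha_{s,d}<1$, then $R_\infty=0$ for all $\alpha$ close enough to $\alpha_{s,d}$.
\item If $d-s>4$ is fixed and $d$ is large enough, then $R_\infty=0$ for all $\alpha<\alpha_{s,d}$.
\end{enumerate}
\end{theorem}

The proof is in Section \ref{se:core}. For example, there is a core when $s=0$, $d\geq5$ and $\alpha\leq1$. When $s=d-6$ we have $\alpha_{s,d}=24/(d+8)$, so (ii) applies for $d\geq17$. When $(d,s)=(100,94)$, the measure $\meq$ is singular for every $\alpha>0$.

It is asked in \cite[Sec.~1.3]{CMSVW} whether dimension reduction can occur for parameters other than those giving a sphere, and the evidence listed there pointed to a negative answer. By Theorem \ref{th:core}, the answer is positive.

\section{Remarks on earlier work and an open problem}\label{se:rem}

\subsection{Balls and shells}
Several cases of Theorem \ref{th:main}(i) are known. The Coulomb case $s=d-2$ and the Ullman case $(d,s)=(1,0)$ are classical, see \cite{ST} and \cite[Sec.~2.1]{CSW23}. For $\alpha=2$ see \cite{CS,CSW22,FM}. For $s\geq d-2$ and $\alpha$ an even integer see Byun, Forrester, Majumdar and Schehr \cite{BFMS}. Further references are in \cite[Sec.~1.3]{CMSVW}.

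The closest result to item (ii) is due to Damelin and Shu \cite{DS}, who prove it for $d=1$ and $\alpha=4$ by iterated balayage, with finer information on the density. They also announce work of Carrillo, Huang, Saff and Shu giving a shell when $\alpha$ is slightly below $\alpha_{s,d}$. The idea of excluding a gap in the support through the sign of $\Delta^2\varphi$ is due to Carrillo and Shu \cite{CS}. We replace this sign by a convexity property in $\log|x|$, which holds for every $\alpha$. Convexity in $\log|x|$ is also used, for a different kernel, in \cite{Dajani}.

\subsection{Cascades}
We know of no earlier result like item (iii) for Riesz kernels. Two concentric spheres arise in a limiting problem with a wall in \cite{LW}, and fractal supports for specially designed kernels in \cite{CS}. The accumulation of spheres on the core is an analogue of the chattering found by Robbins \cite{Robbins} in optimal control with a third order state constraint. The proof of Theorem \ref{th:core}(i) borrows the idea of Popov's frequency criterion and uses a De Giorgi iteration.

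\subsection{What remains open}
We have no closed form for the radii in items (ii) and (iii) of Theorem \ref{th:main}. Moreover, Theorem \ref{th:core} gives only sufficient conditions, so the exact boundary between $R_\infty>0$ and $R_\infty=0$ is not determined. With $H$ as in \eqref{eq:H}, we conjecture, at least for even $d-s$, that $R_\infty=0$ if and only if $t\mapsto\sum_{j\in\mathbb Z}H(t+jT)$ is maximal at $t=0$ for some $T>0$.

\section{Proof of Theorem \ref{th:main}}\label{se:main}

After a radial reduction we treat the ball by a direct computation (Section \ref{se:ball}). Section \ref{se:gaps} studies the gaps and the accumulation points of the support. It is applied to the shell in Section \ref{se:shell} and to the cascade in Section \ref{se:casc}.

\subsection{Radial reduction}
We regard radial functions also as functions of $u=|x|^2$. Let $k(u,v)$ be the mean of $K_s(x-y)$ over $|y|^2=v$. If $\mu$ is radial and $\nu$ is the law of $|x|^2$ under $\mu$, then $U^\mu(u)=\int k(u,v)\nu(\dd v)$.

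\begin{lemma}\label{le:k}
For $v>0$ and $u\neq v$,
\begin{equation}\label{eq:k}
k(u,v)-k(0,v)=\frac{\Gamma(n)\,v^{1-n}}{2\Gamma(b+1)\Gamma(p)}\int_0^1\theta^{b-1}(1-\theta)^{p-1}\bigl[(v-u\theta)_+^{p-1}-v^{p-1}\bigr]\dd\theta .
\end{equation}
\end{lemma}

\begin{proof}
For $0<s<d$, Lemma \ref{le:mean} and Euler's integral for $\hg$ show that $k(u,v)$ equals the right-hand side with the term $v^{p-1}$ omitted. (For $u>v$, substitute $\theta=\theta'v/u$.) This gives \eqref{eq:k} in that range, and both sides are analytic in $s$ for $-2<\Re s<d$.
\end{proof}

\subsection{The ball}\label{se:ball}
Here $0<p<2$. Let $\mu$ be the measure in item (i), so that $\nu(\dd v)=\frac{\pi^n}{\Gamma(n)}v^{n-1}\rho(v)\dd v$ on $(0,R^2)$. Positivity of $\rho$ is clear if $a\leq1$. If $p=1$ then $\rho(v)=Av^{a-1}$. If $p<1$, an integration by parts gives $\rho(v)=A(1-p)\int_v^{R^2}(w-v)^{-p}w^{a-1}\dd w>0$. The total mass is $1$, because $\int(w-|x|^2)_+^{1-p}\dd x=\pi^n\Gamma(2-p)w^{b+1}/\Gamma(b+2)$.

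Next, $\int(v-y)_+^{p-1}(w-v)_+^{1-p}\dd v=\Gamma(p)\Gamma(2-p)(w-y)_+$. Therefore
\[
\int_0^{R^2}(v-y)_+^{p-1}\rho(v)\dd v=\frac{A\,\Gamma(p)\Gamma(2-p)}{a}\,(R^\alpha-y^a)_+,\qquad y\geq0 .
\]
We integrate \eqref{eq:k} against $\nu$. For $p\geq1$ the integrand has constant sign. For $p<1$ and $0<\kappa<\min(a,p)$ we have $\rho(v)=O(v^{\kappa-p})$, so the absolute value of the bracket has $\rho(v)\dd v$-integral $O(\theta^\kappa)$, and we may take $\kappa>-b$. Hence Fubini's theorem applies in both cases. With $\mathrm B$ the Beta function, it gives
\[
U^\mu(u)-U^\mu(0)+V(u)=\frac{\gamma}{\alpha\,\mathrm B(a+b,p)}\int_0^1\theta^{b-1}(1-\theta)^{p-1}\bigl((u\theta)^a-R^\alpha\bigr)_+\dd\theta .
\]
This vanishes for $u\leq R^2$ and is positive for $u>R^2$. So $\mu$ satisfies \eqref{eq:frost}, which proves item (i).

\subsection{Gaps and accumulation points}\label{se:gaps}
From now on $\mu=\meq$ and $S:=\mathrm{supp}(\nu)$. We assume either $1<p<2$, or $p>2$ and $\alpha<2$. (We check in Section \ref{se:casc} that $\alpha_{s,d}<2$ for $p>2$.) Write
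\[
p=m+q,\qquad m\in\{1,2,\dots\},\quad 0<q\leq1 .
\]
The derivatives of $K_s$ of order $j\geq1$ are $O(|x|^{-s-j})$, and this is uniformly integrable over spheres when $s+j<d-1$. Hence
\begin{equation}\label{eq:reg}
\varphi\in C^j(\R^d\setminus\{0\})\quad\text{for every integer }j<2p-1,\text{ in particular for }j=2m-1 .
\end{equation}
By \eqref{eq:k}, $k(u,v)$ is nonincreasing in $u$. So $\varphi\leq\varphi(0)+V$, and $\varphi$ is continuous at $0$ by monotone convergence. Thus $\varphi\geq0$ everywhere and $\varphi=0$ on the support. Moreover $\mu(\{0\})=0$. Indeed, an atom at $0$ requires $s<0$, and then $0\leq\varphi(x)\leq V(x)-\mu(\{0\})|x|^{|s|}/|s|$, which fails near $0$ because $\alpha>|s|$.

We apply $m$ times the identity $\Delta|x|^\ell=\ell(\ell+d-2)|x|^{\ell-2}$, together with $\Delta\log|x|=(d-2)|x|^{-2}$. In the sense of distributions on $\R^d$, this gives $(-\Delta)^m\varphi=W$, where
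\begin{equation}\label{eq:W}
W(x):=c_1\int|x-y|^{2q-d}\mu(\dd y)-c_2|x|^{\alpha-2m},\qquad c_1,c_2>0 .
\end{equation}
Here $2q<d$, and $W$ is lower semicontinuous away from $0$, with values in $(-\infty,+\infty]$. Put
\[
t=\log u,\qquad D=\frac{\dd}{\dd t},\qquad\Phi(t):=\varphi(e^t),\qquad Y(t):=e^{(m-a)t}W(e^t).
\]
Since $\Delta u^z=4z(z+n-1)u^{z-1}$, we have
\begin{equation}\label{eq:L}
L\Phi=(-1)^me^{at}Y,\qquad L:=4^m\prod_{j=0}^{m-1}(D-j)(D+n-1-j).
\end{equation}
At each point of $\log S$ we have $\Phi=\Phi'=0$. We shall use the following fact, obtained by integrating one factor at a time.
\begin{itemize}
\item[(P)] Let $z_1,\dots,z_j$ be real and $F(t_0)=\dots=F^{(j-1)}(t_0)=0$. If $(D-z_1)\cdots(D-z_j)F$ has a constant strict sign on $(t_0,t_1)$, then $F$ has the same sign there.
\end{itemize}
A \emph{gap} is a component $(t_1,t_2)$ of $\R\setminus\log S$ with $t_1>-\infty$. We allow $t_2=+\infty$.

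\begin{lemma}\label{le:convex}
On a gap $(t_1,t_2)$, the function $Y$ is strictly convex and $\limsup_{t\downarrow t_1}Y(t)\leq Y(t_1)$. If $t_2=+\infty$, then $Y$ is strictly decreasing.
\end{lemma}

\begin{proof}
For $\ell=n-q$ the series in Lemma \ref{le:mean} has nonnegative coefficients. So on the gap
\[
Y(t)+c_2=\sum_{j\geq0}A_je^{(m-a+j)t}+\sum_{j\geq0}B_je^{-(a+b+j)t},\qquad A_j,B_j\geq0,\quad B_0>0 .
\]
The first sum comes from the mass beyond the gap, and is absent if $t_2=+\infty$. This proves convexity and monotonicity. The bound at $t_1$ follows from $|\lambda x-y|\geq|x-y|$ for $\lambda\geq1$ and $|y|\leq|x|$.
\end{proof}

\begin{lemma}\label{le:signs}
Let $(t_1,t_2)$ be a bounded gap with $\Phi^{(j)}(t_1)=0$ for $0\leq j\leq2m-1$. Then $(-1)^mY$ takes the signs $+,-,+$ at three increasing points of the gap.
\end{lemma}

\begin{proof}
Let $\Phi_j$ be the result of applying $j$ of the factors $D-z$ of $L$ to $\Phi$, and note that $(D-z)F=e^{zt}D(e^{-zt}F)$. The function $\Phi\geq0$ vanishes at both ends, and is not identically zero since $Y$ is strictly convex. By the mean value theorem, $\Phi_1$ takes the signs $+,-$. It also vanishes at both ends, so $\Phi_2$ takes the signs $+,-,+$. For $2\leq j\leq2m-1$ we have $\Phi_j(t_1)=0$, so this pattern passes from $\Phi_j$ to $\Phi_{j+1}$. We conclude with \eqref{eq:L}.
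\end{proof}

\begin{lemma}\label{le:flat}
If $t_0\in\R$ is an accumulation point of $\log S$, then $\Phi^{(j)}(t_0)=0$ for all integers $0\leq j<2p-1$, and $Y(t_0)\leq0$.
\end{lemma}

\begin{proof}
By Rolle's theorem and \eqref{eq:reg}, the zeros of each of these derivatives accumulate at $t_0$. Suppose that $Y(t_0)>0$. Then $Y$ is bounded below by a positive constant near $t_0$. The function $L\Phi-4^m\Phi^{(2m)}$ is continuous and vanishes at $t_0$. Hence, by \eqref{eq:L}, $\Phi^{(2m-1)}$ is strictly monotone near $t_0$, and its zeros cannot accumulate there.
\end{proof}

\begin{lemma}\label{le:atom}
Let $u_0=e^{t_0}$ be an endpoint of a nondegenerate interval contained in $S$. If $q=1$, assume that this interval lies to the left of $u_0$ and that $S$ also accumulates at $u_0$ from the right. Then $\nu(\{u_0\})=0$.
\end{lemma}

\begin{proof}
If $q\leq1/2$, an atom would give $Y(t_0)=+\infty$, contrary to Lemma \ref{le:flat}. If $q>1/2$, then $W$ is continuous away from $0$ and vanishes on the interval.

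For $1/2<q<1$, the derivative of $\hg(n-q,1-q;n;z)$ is asymptotic to a positive multiple of $(1-z)^{2q-2}$ as $z\uparrow1$, see \cite[15.4.23]{DLMF}. By Lemma \ref{le:mean} and dominated convergence, the quotient $(W(u)-W(u_0))/|u-u_0|^{2q-1}$ tends to a negative constant times $\nu(\{u_0\})$ as $u\to u_0$. This limit must be $0$.

For $q=1$, the mean of $|x-y|^{2-d}$ is $\max(u,v)^{1-n}$, so an atom produces a negative jump of $Y'$ at $t_0$. Then $Y<0$ just to the right of $t_0$. By (P) and Lemma \ref{le:flat}, $\Phi$ has no zero there, a contradiction.
\end{proof}

\subsection{The shell}\label{se:shell}
Here $1<p<2$ and $\alpha>2$, so $m=1$. By \eqref{eq:W}, $W>0$ near the origin. Thus $\varphi$ is strictly superharmonic there and cannot have a minimum, so $0\notin S$.

Every bounded gap satisfies the hypothesis of Lemma \ref{le:signs}. On such a gap $Y$ would take the signs $-,+,-$, which a convex function cannot do. Hence $S=[R_-^2,R_+^2]$ with $R_->0$.

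We claim that $R_-<R_+$. For $s<d-3$ this follows from $\alpha<\alpha_{s,d}$. For $s\geq d-3$ we have $q\leq1/2$. If $\mu$ were uniform on a sphere, then $W=+\infty$ on it, and $\varphi$ would again be strictly superharmonic near a minimum.

In the open shell $W=0$, so the Riesz potential in \eqref{eq:W} agrees there with a smooth function. Applying the pseudolocal operator $(-\Delta)^q$ shows that $\mu$ has a smooth density there. The two boundary spheres carry no mass by Lemma \ref{le:atom}. This proves item (ii).

\subsection{The cascade}\label{se:casc}
Here $p>2$, so $m\geq2$. We show that $0\in S$, that no gap starts at an accumulation point, and that the support contains the whole ball inside any accumulation point.

By \eqref{eq:k},
\begin{equation}\label{eq:g}
g(t):=-\frac{\dd}{\dd t}k(e^t,1)=\frac{\Gamma(n)\,e^t}{2\Gamma(b+1)\Gamma(p-1)}\int_0^1\theta^b(1-\theta)^{p-1}(1-e^t\theta)_+^{p-2}\dd\theta>0 .
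\end{equation}
The integrand is log-concave in $(t,\log\theta)$, so $g$ is log-concave by Lemma \ref{le:prek}. The function $e^{-t}g(t)$ is strictly decreasing, with limit $(p-1)/(2n)$ at $-\infty$. Also $g(0)=c_{s,d}/4$, and by Gauss's formula for $\hg$ at $1$,
\[
\int_{-\infty}^0g=k(0,1)-k(1,1)=\frac{1-c_{s,d}}{s}\qquad\text{(by continuity at $s=0$)}.
\]
Set $G(\tau):=g(-\tau)/g(0)$, $a_*:=\alpha_{s,d}/2$ and $M:=2(p-1)/(nc_{s,d})$. Then
\begin{equation}\label{eq:G}
e^{-\tau}<G(\tau)\leq Me^{-\tau}\quad(\tau>0),\qquad\int_0^\infty G=\frac1{a_*}.
\end{equation}
In particular $a<a_*<1$, as announced.

Let $\lambda$ be the image of $v^{-b}\nu(\dd v)$ under the logarithm. By homogeneity, $\Phi'=\frac\gamma2e^{at}-g*\lambda$. So for $t_0\in\log S$, the measure $\omega(\dd t'):=\frac2\gamma e^{-at_0}g(t_0-t')\lambda(\dd t')$ is a probability measure, and
\begin{equation}\label{eq:in}
\Phi(t_0-T)=\frac\gamma2e^{at_0}\int_0^T\Bigl(\int\frac{g(t_0-t'-\tau)}{g(t_0-t')}\,\omega(\dd t')-e^{-a\tau}\Bigr)\dd\tau .
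\end{equation}
By log-concavity, the ratio in \eqref{eq:in} is at most $G(\tau)$ for $t'\geq t_0$, and at least $G(\tau)$ for $t'\leq t_0$. It is always at least $e^{-\tau}$.

\begin{lemma}\label{le:origin}
The origin is an accumulation point of $S$.
\end{lemma}

\begin{proof}
Since $\nu(\{0\})=0$, it suffices to show that $0\in S$. Otherwise take $t_0=\log\min S$ and let $T\to\infty$ in \eqref{eq:in}. This gives $0\leq\varphi(0)\leq\frac\gamma2e^{at_0}(1/a_*-1/a)<0$.
\end{proof}

\begin{lemma}\label{le:nogap}
The left endpoint of a gap is an isolated point of $\log S$.
\end{lemma}

\begin{proof}
Suppose that $t_1$ is an accumulation point and $(t_1,t_2)$ is a gap. By Lemmas \ref{le:convex} and \ref{le:flat}, $\limsup_{t\downarrow t_1}Y(t)\leq0$. If $t_2<\infty$, then for either parity of $m$, Lemma \ref{le:signs} provides a point where $Y>0$ followed by a point where $Y<0$. This contradicts convexity.

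If $t_2=\infty$, then $Y<0$ on the gap, so $L\Phi$ has a constant strict sign. By (P), so does $(D-m+1)\Phi$. Thus $e^{-(m-1)t}\Phi(t)$ is strictly monotone. But it vanishes at $t_1$, and it tends to $0$ at $+\infty$ because $\Phi=O(e^{at})$ and $a<1\leq m-1$.
\end{proof}

For the last step, let $\cA:=(-\Delta)^p$, let $P_\tau:=e^{\tau\Delta}$, and let
\[
\cR:=(-\Delta)^{-q}=\frac1{\Gamma(q)}\int_0^\infty\tau^{q-1}P_\tau\,\dd\tau
\]
be the Riesz potential of order $2q$. Since $-d<\alpha-2p<-2q$, the function $\cR|x|^{\alpha-2p}$ is a positive multiple of $|x|^{\alpha-2m}$. So \eqref{eq:W} reads
\[
W=\cR(c_0\mu-f),\qquad f(x):=c_3|x|^{\alpha-2p},\qquad c_0,c_3>0 .
\]
Recall that $\varphi=O(|x|^\alpha)$ at infinity, with $\alpha<2p$. For every Schwartz function $\eta$ we get
\begin{equation}\label{eq:weak}
\int\varphi\,\cA\eta\,\dd x=c_0\int\eta\,\dd\mu-\int f\eta\,\dd x .
\end{equation}
Off the diagonal, $\cA$ has the kernel $\kappa_p|x-y|^{-d-2p}$ of Lemma \ref{le:heat}. The constant $\kappa_p$ is negative exactly when $m$ is even and $q<1$, and this case needs an extra estimate.

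\begin{lemma}\label{le:tail}
Let $m$ be even and $q<1$. If $|x_0|^2>0$ is an accumulation point of $S$, then
\[
|\kappa_p|\int\varphi(y)|x_0-y|^{-d-2p}\dd y\leq f(x_0).
\]
\end{lemma}

\begin{proof}
Let $h(\tau):=P_\tau\varphi(x_0)\geq0$ and $F(\tau):=P_\tau(c_0\mu-f)(x_0)$. By Lemma \ref{le:flat}, $h^{(j)}(0+)=\Delta^j\varphi(x_0)=0$ for $j<m$, and $W(x_0)\leq0$. In particular $\cR\mu(x_0)<\infty$, so $\int_0^\infty w^{q-1}|F(w)|\dd w<\infty$. As $m$ is even,
\[
h^{(m)}(\tau)=P_\tau W(x_0)=\frac1{\Gamma(q)}\int_\tau^\infty(w-\tau)^{q-1}F(w)\dd w .
\]
This function is bounded, because $P_\tau|\cdot|^{-\ell}\leq C|\cdot|^{-\ell}$ for $0<\ell<d$. We use the Beta integral
\[
\frac{\sin\pi q}{\pi}\int_r^w\frac{r^q(w-\tau)^{q-1}}{(\tau-r)^q\,\tau}\dd\tau=w^{q-1}
\]
and the bound $-F(w)\leq P_wf(x_0)$, whose right-hand side tends to $f(x_0)$ as $w\to0$. As $r\to0$ they give
\[
\frac{\sin\pi q}{\pi}\int_1^\infty\frac{h^{(m)}(r\theta)}{(\theta-1)^q\,\theta}\dd\theta
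=W(x_0)-\frac1{\Gamma(q)}\int_0^rw^{q-1}F(w)\dd w\leq\frac{f(x_0)+o(1)}{\Gamma(1+q)}\,r^q .
\]
Integrating $m$ times in $r$ from $0$, and then using $h\geq0$ and $(\theta-1)^{-q}\geq\theta^{-q}$, we obtain
\[
\frac{\sin\pi q}{\pi}\,r^p\int_r^\infty h(\tau)\tau^{-1-p}\dd\tau\leq\frac{f(x_0)+o(1)}{\Gamma(1+p)}\,r^p .
\]
Divide by $r^p$ and let $r\to0$. The claim follows, since $\Gamma(1+p)\sin(\pi q)/\pi=1/|\Gamma(-p)|$ and
\[
\int_0^\infty h(\tau)\tau^{-1-p}\dd\tau=\frac{4^p\Gamma(n+p)}{\pi^n}\int\varphi(y)|x_0-y|^{-d-2p}\dd y .\qedhere
\]
\end{proof}

\begin{lemma}\label{le:fill}
If $r_0^2>0$ is an accumulation point of $S$, then on $\{|x|<r_0\}$ the function $\varphi$ vanishes and $\mu$ has a density, which is positive and smooth away from $0$.
\end{lemma}

\begin{proof}
Let $\pin:=\varphi\ind_{|x|<r_0}$ and $\pout:=\varphi-\pin$. Both are continuous and nonnegative. For $0<|x|<r_0$, set
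\[
\varrho(x):=f(x)+\kappa_p\int\pout(y)|x-y|^{-d-2p}\dd y .
\]
We claim that $\varrho>0$. This is clear if $\kappa_p\geq0$. If $\kappa_p<0$, Lemma \ref{le:mean} with $\ell=n+p$ shows that the integral is at most its value at a point $x_0$ with $|x_0|=r_0$. Since $f(x)>f(x_0)$, Lemma \ref{le:tail} gives the claim.

Now take $\eta=P_\tau\pin$ in \eqref{eq:weak} and let $\tau\to0$. The right-hand side tends to $-\int f\pin$, because $\pin=0$ on the support of $\mu$. With $N_\tau$ the heat kernel, the left-hand side is
\[
\int\pin\,\cA P_\tau\pin+\iint\pout(y)\pin(x)(\cA N_\tau)(x-y)\,\dd x\,\dd y .
\]
The first term is nonnegative by Plancherel's theorem. For the second, the integer $j=\lfloor p\rfloor+1$ satisfies $p<j<2p-1$. So Lemma \ref{le:flat} gives $\pout(y)\pin(x)=O(|x-y|^{2j})$ near the diagonal, and $\pout(y)\pin(x)|x-y|^{-d-2p}$ is integrable. By Lemma \ref{le:heat} and dominated convergence, we arrive at $\int\pin\varrho\leq0$. Hence $\pin=0$. Finally, \eqref{eq:weak} with $\eta$ supported in $\{|x|<r_0\}$ shows that $c_0\mu=\varrho\,\dd x$ in this ball.
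\end{proof}

\begin{proof}[Proof of item (iii)]
Let $R_\infty^2$ be the largest accumulation point of $S$, which exists by Lemma~\ref{le:origin}. The points of $S$ beyond $R_\infty^2$ are isolated and can accumulate only at $R_\infty^2$. There are infinitely many of them, by Lemma \ref{le:origin} if $R_\infty=0$ and by Lemma \ref{le:nogap} if $R_\infty>0$. In the second case, Lemma \ref{le:fill} describes $\mu$ in the core, and Lemma \ref{le:atom} shows that the boundary of the core carries no mass.
\end{proof}

\section{Proof of Theorem \ref{th:core}}\label{se:core}

We keep the notation of Section \ref{se:casc}.

\subsection{Cascades without a core}

\begin{proposition}\label{pr:crit}
Suppose that for some $T>0$,
\begin{equation}\label{eq:crit}
\varepsilon:=\frac{M}{e^{(1-a)T}-1}<1\qquad\text{and}\qquad M^{-\varepsilon}\Bigl(\frac1{a_*}-Me^{-T}\Bigr)>\frac{1-e^{-aT}}a .
\end{equation}
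Then $R_{j+1}<e^{-T/2}R_j$ for all $j$, and so $R_\infty=0$.
\end{proposition}

\begin{proof}
Let $t_j:=\log R_j^2$, and assume inductively that $t_i-t_{i+1}>T$ for all $i<j$. The equation $\Phi'(t_i)=0$ gives $g(0)\lambda(\{t_i\})\leq\frac\gamma2e^{at_i}$. So the measure $\omega$ attached to $t_0=t_j$ satisfies
\[
\omega((t_j,\infty))\leq\sum_{i<j}e^{a(t_i-t_j)}G(t_i-t_j)\leq M\sum_{l\geq1}e^{-(1-a)lT}=\varepsilon .
\]
The inner integral in \eqref{eq:in} is therefore at least
\[
(1-\varepsilon)G(\tau)+\varepsilon e^{-\tau}\geq G(\tau)^{1-\varepsilon}e^{-\varepsilon\tau}=:\widetilde G(\tau).
\]
By \eqref{eq:G} we have $\widetilde G\geq M^{-\varepsilon}G$, so \eqref{eq:crit} yields $\int_0^T(\widetilde G(\tau)-e^{-a\tau})\dd\tau>0$. The function $\log\widetilde G(\tau)+a\tau$ is concave and vanishes at $0$. Hence this integrand is positive on an initial interval and nonpositive afterwards, and its integral over $(0,T')$ is positive for every $T'\in(0,T]$. By \eqref{eq:in}, $\Phi>0$ on $[t_j-T,t_j)$, so that $t_j-t_{j+1}>T$.
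\end{proof}

\begin{proof}[Proof of items (ii) and (iii)]
For (ii), we have $a_*<1/2$. At $a=a_*$, the two sides of the second inequality in \eqref{eq:crit} are $1/a_*-O(e^{-(1-a_*)T})$ and $1/a_*-e^{-a_*T}/a_*$. So \eqref{eq:crit} holds for some large $T$. By continuity it still holds for $a$ close to $a_*$.

For (iii), fix $p>2$ and let $n\to\infty$. Then $c_{s,d}$ is of order $n^{1-p}$, so $a_*\to0$ and $a_*M\to p-1$. Take $T=1/(2a_*)$. Uniformly in $a<a_*$, we have $\varepsilon\log M\to0$ and $Me^{-T}\to0$. The left-hand side of the second inequality is thus asymptotic to $2T$, while the right-hand side is less than $T$.
\end{proof}

For $(d,s)=(100,94)$ we have $a_*=1/9$ and $M=17$. With $T=7$ we get $\varepsilon<0.04$ for all $a<a_*$, and the left-hand side exceeds $8$. This justifies the example given after Theorem \ref{th:core}.

\subsection{Cascades with a core}
Item (i) follows from the next two lemmas. Let $\Psi(t):=\frac\alpha\gamma e^{-at}\Phi(t)$, which is the ratio $\varphi/V$. Since $\varphi(0)=0$, integrating $\Phi'$ from $-\infty$ gives
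\begin{equation}\label{eq:H}
\Psi=1-H*\chi,\qquad H(t):=e^{-at}\int_{-\infty}^tg,\qquad\chi(\dd t):=\frac\alpha\gamma e^{-at}\lambda(\dd t).
\end{equation}
The function $H$ is positive. Its derivatives of order $0$ to $2m-1$ are continuous, and by Lemma \ref{le:mean} they decay exponentially, since $\max(0,-b)<a<1$. From $H*\chi\leq1$ we get $\sup_t\chi([t,t+1])<\infty$. Thus $0\leq\Psi\leq1$, and $\Psi$ has bounded derivatives up to order $2m-1$.

\begin{lemma}\label{le:popov}
Under the hypothesis of item (i), $\Psi(t)\to0$ as $t\to-\infty$.
\end{lemma}

\begin{proof}
With $z=a+i\xi$, formula \eqref{eq:g} shows that $\widehat H(\xi):=\int H(t)e^{-i\xi t}\dd t$ is a positive multiple of
\[
\frac{\Gamma(1-z)\Gamma(b+z)}{z\,\Gamma(p-z)\Gamma(n+z)},
\]
which is $O(|\xi|^{-2p})$. Fix $\xi>0$ and let
\[
\Theta(w):=\Im\frac{\Gamma'}{\Gamma}(w+i\xi)=\sum_{j\geq0}\frac{\xi}{(w+j)^2+\xi^2},\qquad w>0 .
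\]
This function is positive and decreasing, and $\int_w^{w+1}\Theta=\arctan(\xi/w)<\pi/2$. We have
\[
-\arg\widehat H(\xi)=\int_a^{a+1}\Theta+\int_{a+b}^{a+b+p}\Theta-\int_{1-a}^{p-a}\Theta .
\]
This number is less than $\pi$, because $\int_{a+b+1}^{a+b+p}\Theta\leq\int_{1-a}^{p-a}\Theta$. It is also positive. Indeed, if $\alpha\leq1-s/2$ then $a+b\leq1-a$, and the second integral exceeds the third. If $\alpha\leq\min(1,2-s/2)$ then $a\leq1-a$ and $a+b\leq2-a$, and the first two integrals dominate $\int_{1-a}^{2-a}\Theta$ and $\int_{2-a}^{p-a}\Theta$ respectively, the latter strictly. Therefore
\[
-\xi\,\Im\widehat H(\xi)>0\qquad\text{for all }\xi\neq0 .
\]
(This gives $g(0)(1-a/a_*)=H'(0)>0$, so the hypothesis of item (i) by itself implies $\alpha<\alpha_{s,d}$.)

Let $\chi_N:=\chi\ind_{[-N,\infty)}$, a finite measure. Since $H'*\chi=-\Psi'$ vanishes on the support of $\chi$,
\[
\frac1{2\pi}\int\bigl(-\xi\,\Im\widehat H\bigr)|\widehat{\chi_N}|^2\dd\xi=\int(H'*\chi_N)\,\dd\chi_N=-\iint_{t'<-N\leq t}H'(t-t')\chi(\dd t)\chi(\dd t'),
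\]
and the last term is bounded uniformly in $N$. So $\eta*\chi\in L^2(\R)$ whenever $\widehat\eta\in C_c^\infty(\R\setminus\{0\})$. Being uniformly continuous, $\eta*\chi$ tends to $0$ at $-\infty$.

Consider any vague limit of translates $\chi(\cdot+t_k)$ with $t_k\to-\infty$. Its Fourier transform is supported in $\{0\}$, and its mass on unit intervals is bounded, so it equals $\kappa\,\dd t$ for a constant $\kappa$. The corresponding translates of $\Psi$ converge locally uniformly to $1-\kappa\int H$. Since $\Psi\chi=0$, this constant is $0$ or $1$. The cluster values of $\Psi$ at $-\infty$ form an interval, which contains $0$ by Lemma \ref{le:origin}. Hence $0$ is the only one.
\end{proof}

\begin{lemma}
If $\Psi(t)\to0$ as $t\to-\infty$, then $R_\infty>0$.
\end{lemma}

\begin{proof}
Let $B_r$ be the centered ball of radius $r$. Below, $C$ denotes constants independent of $x_0$ and $k$. For $x_0\neq0$ and $k\geq0$, set $r_k:=4^{-k-1}|x_0|$ and
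\[
\varphi_k(x):=\frac{\varphi(x_0+r_kx)}{r_k^{2p}f(x_0)},\qquad
E_k:=\|\varphi_k\|_{H^p(B_2)}^2+\|\varphi_k\|_{L^1(B_2)},\qquad
J_k:=\int_{|y|>1}\frac{\varphi_k(y)}{|y|^{d+2p}}\dd y .
\]
These quantities are finite, since $2m-1\geq p$. By scaling, $J_{k+1}\leq J_k+C\|\varphi_k\|_{L^1(B_2)}$. By \eqref{eq:weak}, $\cA\varphi_k=\mu_k-f_k$, where $\mu_k$ is a measure with $\varphi_k\mu_k=0$, and $f_k\geq(3/2)^{\alpha-2p}$ on $B_2$.

Fix $\zeta\in C_c^\infty(B_1)$ equal to $1$ on $B_{1/2}$, and $\zeta_1\in C_c^\infty(B_2)$ equal to $1$ on $B_{3/2}$. Let $F:=\zeta_1\varphi_k$. Testing the equation with mollifications of $\zeta^2\varphi_k=\zeta^2F$ gives
\[
\int f_k\zeta^2\varphi_k+\langle\zeta^2F,\cA F\rangle
=-\kappa_p\iint\frac{(\zeta^2\varphi_k)(x)\,((1-\zeta_1)\varphi_k)(y)}{|x-y|^{d+2p}}\dd x\,\dd y\leq CJ_k\int\zeta^2\varphi_k .
\]
The commutator $[\zeta,\cA]$ maps $H^{p-1}$ to $H^{-p}$, and $\zeta F$ is supported in $B_1$. Hence
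\[
\langle\zeta^2F,\cA F\rangle\geq C^{-1}\|\zeta F\|_{H^p}^2-C\|F\|_{H^{p-1}}^2 .
\]
Provided that $J_k$ is below a fixed constant, we deduce from this and Lemma \ref{le:nash} that
\begin{equation}\label{eq:dg}
E_{k+1}\leq C\|F\|_{H^{p-1}}^2\leq C\|\varphi_k\|_{H^p(B_2)}^{2\vartheta}\|\varphi_k\|_{L^1(B_2)}^{2-2\vartheta}\leq CE_k^{2-\vartheta},\qquad\vartheta<1 .
\end{equation}

Now let $x_0\to0$. The bounds on the derivatives of $\Psi$ keep $\varphi_0$ bounded in $H^p(B_2)$. By dominated convergence, $J_0\to0$ and $\|\varphi_0\|_{L^1(B_2)}\to0$. So $J_1\to0$, and $E_1\to0$ by the middle bound in \eqref{eq:dg}. For small $|x_0|$, an induction then gives $E_{k+1}\leq E_k/2$ and $J_k\leq J_1+CE_1$ for all $k\geq1$. Thus $\varphi_k$ stays bounded in $L^1(B_2)$, which forces $\varphi(x_0)=0$.

We have shown that $\varphi$ vanishes near the origin, so $Y=0$ near $-\infty$. By Lemma \ref{le:convex} there is no gap there, and therefore $R_\infty>0$.
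\end{proof}

\appendix
\section{Useful tools}

\begin{lemma}[Spherical means]\label{le:mean}
Let $\ell\in\R$ and $|x|^2=u\neq v$. The mean of $|x-y|^{-2\ell}$ over $|y|^2=v$ is
\[
\max(u,v)^{-\ell}\,\hg\Bigl(\ell,\ell+1-n;n;\frac{\min(u,v)}{\max(u,v)}\Bigr).
\]
\end{lemma}

This classical formula follows from Pizzetti's expansion of a spherical mean in powers of $\Delta$, together with $\Delta|y|^{-2\ell}=4\ell(\ell+1-n)|y|^{-2\ell-2}$.

\begin{lemma}[Prékopa \cite{Prekopa}]\label{le:prek}
If $F$ is log-concave on $\R^2$, then $t\mapsto\int F(t,y)\dd y$ is log-concave.
\end{lemma}

\begin{lemma}[Kernel of $(-\Delta)^p$]\label{le:heat}
Let $p>0$, let $N_\tau$ be the kernel of $e^{\tau\Delta}$, and let
\[
\kappa_p:=\frac{4^p\Gamma(n+p)}{\pi^n\Gamma(-p)},
\]
with $\kappa_p=0$ if $p$ is an integer. For $x\neq0$, we have $|(-\Delta)^pN_\tau(x)|\leq C|x|^{-d-2p}$ uniformly in $\tau$, and $(-\Delta)^pN_\tau(x)\to\kappa_p|x|^{-d-2p}$ as $\tau\to0$.
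\end{lemma}

Indeed, by Fourier inversion,
\[
(-\Delta)^pN_\tau(x)=\frac{\Gamma(n+p)}{(4\pi)^n\Gamma(n)}\,\tau^{-n-p}\,{}_1F_1\Bigl(n+p;n;-\frac{|x|^2}{4\tau}\Bigr),
\]
and $w^{n+p}\,{}_1F_1(n+p;n;-w)\to\Gamma(n)/\Gamma(-p)$ as $w\to\infty$, see \cite[\S13.7]{DLMF}.

\begin{lemma}[Nash inequality]\label{le:nash}
For $p\geq1$ and $\vartheta:=1-1/(p+n)$, we have $\|F\|_{H^{p-1}}\leq C\|F\|_{H^p}^{\vartheta}\|F\|_{L^1}^{1-\vartheta}$ on $\R^d$.
\end{lemma}

To see this, split the Fourier integral at $1+|\xi|=\Xi$. This gives $\|F\|_{H^{p-1}}^2\leq C\,\Xi^{2p+2n-2}\|F\|_{L^1}^2+C\,\Xi^{-2}\|F\|_{H^p}^2$, and it remains to optimize over $\Xi>0$.

\end{document}
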